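\documentclass[letterpaper,10pt,oneside,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage[DIV=12]{typearea}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Push}{\mathsf{P}^{\textnormal{PushTASEP}}_{q,\mu,\nu}}
\newcommand{\Bos}[1]{\mathsf{P}^{\textnormal{Boson}}_{q,#1,\nu}}

\begin{document}
\title{A short proof of duality for the $q$-Hahn PushTASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the duality theorem of Corwin, Matveev, and
Petrov for the $q$-Hahn PushTASEP. A jump in this process consists of two
stages, and the weights of both stages satisfy a first order recurrence of the
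same form. One summation by parts averages a ratio of two $q$-Pochhammer symbols
against any such weights. Applying the result twice yields the duality, and no
transformation of basic hypergeometric series is needed.

We also derive the contour integral formulas for the $q$-moments from the
duality, without using the spectral theory of the $q$-Hahn Boson operator.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Duality is one of the basic tools of integrable probability. It turns the
evolution of the $k$-th $q$-moments of a particle system into a closed system
of equations for $k$ dual particles, which can often be solved by nested contour
integrals \cite{BCS}. For the $q$-Hahn TASEP of Povolotsky \cite{Pov} this was
carried out by Corwin \cite{Cor}, and Barraquand \cite{Bar} gave a short proof
of the identity on which that duality rests. A continuous time system with
pushing was treated in \cite{CP}.

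The \emph{$q$-Hahn PushTASEP} was introduced by Corwin, Matveev, and Petrov
\cite{CMP}. Their main theorem \cite[Theorem~3.4]{CMP} is a duality between its
transition operator and a pair of $q$-Hahn Boson operators. They reduce it to an
identity for the jump of a single particle \cite[Lemma~3.7]{CMP} and prove this
identity in eight steps. These use Heine's transformation, a specialization
$\nu=q^{-x}$, the symmetry identity of \cite{Cor}, \cite{Bar}, and an induction
on the length of the preceding jump. The induction step requires a linear
relation among four ${}_4\phi_3$ series, which is verified by a second induction
on truncations of these series.

The process was later connected to the Yang--Baxter equation and the spin
$q$-Whittaker polynomials by Bufetov, Mucciconi, and Petrov \cite{BMP},
\cite{MP}. That approach gives $q$-moments for the step initial data, and
Fredholm determinants for the step and the two-sided stationary data. For vertex
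models without pushing, $q$-moments were obtained from one-vertex identities in
\cite{BK}, \cite{Kor}. The duality of \cite{CMP} concerns arbitrary
configurations, and we are not aware of a second proof of it in the literature.

In this paper we prove the duality (Theorem~\ref{thm:duality}) in the whole
range $\mu<q^k$ in which it is asserted in \cite{CMP}. The proof is based on the
series
\begin{equation}\label{f_def}
	f_\theta(z):=\frac{(qz;q)_\infty}{(\theta z;q)_\infty},
	\qquad\text{which satisfies}\qquad
	(1-\theta z)f_\theta(z)=(1-qz)f_\theta(qz).
\end{equation}
A particle moves by $L=p+m$, where $p$ is the push it receives and $m$ is an
additional jump. Averaging $f_\mu(q^{-p-m}z)$ over $m$ gives
$f_{\theta}(q^{-p}z)$ with a new parameter $\theta$, times a factor which does
not depend on $p$. This $\theta$ is exactly the value for which the same formula
also computes the average over $p$. The outcome is an explicit product, and its
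Taylor coefficients give the duality. The averaging formula
(Lemma~\ref{lemma:average}) uses only the ratio of consecutive weights and the
fact that the weights sum to one.

We keep two ingredients of \cite{CMP}: the reduction to a single particle, and
the $q$-exponential generating series from Step~4 of their proof. The averaging
formula is itself a version of classical identities (see
Remark~\ref{rmk:classical}). The new observation is that it applies to both
stages of the jump, one after the other. No result of \cite{CMP} is used in our
proofs.

\subsection*{Outline}

Section~\ref{sec:boson} describes the action of the Boson operator on the
duality functional. Section~\ref{sec:push} recalls the $q$-Hahn PushTASEP and
proves the duality. Section~\ref{sec:moments}, which is not needed for that
proof, deduces the contour integral formulas. Notation and standard summation
formulas are in Appendix~\ref{sec:q_hyp}.

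\section{$q$-Hahn Boson operator}
\label{sec:boson}

Throughout the paper $0<q<1$, $0<\mu<1$, $-1<\nu<1$, and $N,k\ge1$ are integers.
The two state spaces are
\begin{align*}
	\mathbb{X}^N&:=\{\vec x=(x_0,\ldots,x_N)\colon
	+\infty=x_0>x_1>\ldots>x_N,\ x_1,\ldots,x_N\in\mathbb{Z}\},\\
	\mathbb{Y}^N_k&:=\{\vec y=(y_0,\ldots,y_N)\in\mathbb{Z}_{\ge0}^{N+1}\colon
	y_0+\ldots+y_N=k\}.
\end{align*}
Set $X_i:=q^{x_i+i}$, so that $0=X_0<X_1\le\ldots\le X_N$. With the convention
$0^0=1$, the duality functional is
\begin{equation*}
	\mathfrak{H}_k(\vec x,\vec y):=\prod_{i=0}^{N}X_i^{y_i},
	\qquad \vec x\in\mathbb{X}^N,\quad \vec y\in\mathbb{Y}^N_k.
\end{equation*}
The Boson operator moves $s_i$ particles from site $i$ to site $i-1$, in
parallel for all $i\ge1$, with the weights $\varphi$ of \eqref{phi_def}:
\begin{equation*}
	\Bos{a}F(\vec y):=\sum_{s_1,\ldots,s_N}\,
	\prod_{i=1}^{N}\varphi_{q,a,\nu}(s_i\mid y_i)\,
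	F(y_0+s_1,\,y_1-s_1+s_2,\,\ldots,\,y_N-s_N).
\end{equation*}
Its action on $\mathfrak{H}_k$ in the variables $\vec y$ is denoted by
$\mathfrak{H}_k\bigl(\Bos{a}\bigr)^T$.

For $\lambda\in\{\mu,\nu\}$ define the homogeneous polynomials
\begin{equation}\label{h_def}
	h^\lambda_y(U,V):=\lambda^y\sum_{s=0}^{y}
	\varphi_{q,q/\lambda,\nu}(s\mid y)\,U^sV^{y-s},
	\qquad
	H^\lambda_{\vec y}(\vec x):=\prod_{i=1}^{N}h^\lambda_{y_i}(X_{i-1},X_i).
\end{equation}
Moving one Boson particle from $i$ to $i-1$ replaces one factor $X_i$ in
$\mathfrak{H}_k$ by $X_{i-1}$. Therefore,
\begin{equation}\label{factorization}
	\lambda^k\,\mathfrak{H}_k\bigl(\Bos{q/\lambda}\bigr)^T(\vec x,\vec y)
	=\mathbf{1}_{y_0=0}\,H^\lambda_{\vec y}(\vec x).
\end{equation}
By \eqref{phi_def} and the $q$-binomial theorem \eqref{q_binomial}, we have the
following identity of formal power series in $z$:
\begin{equation}\label{h_series}
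	\sum_{y\ge0}\frac{(\nu;q)_y}{(q;q)_y}\,h^\lambda_y(U,V)\,z^y
	=\sum_{s\ge0}\frac{(\lambda\nu/q;q)_s}{(q;q)_s}(qUz)^s
	\sum_{r\ge0}\frac{(q/\lambda;q)_r}{(q;q)_r}(\lambda Vz)^r
	=\frac{f_\lambda(Vz)}{f_{\lambda\nu}(Uz)}.
\end{equation}
These expressions are polynomial in $\lambda$, which gives them a meaning when
$\lambda=\nu=0$.

\section{$q$-Hahn PushTASEP and duality}
\label{sec:push}

\subsection{Definition and convergence}
\label{sub:def}

In one time step $\vec x\to\vec x'$ the particles jump to the left in the order
$i=1,\ldots,N$. Let $\ell=x_{i-1}-x'_{i-1}$ be the jump of the previous
particle, and let $g=x_{i-1}-x_i-1$ be the gap before that jump. The weight of
the move $x_i'=x_i-L$ is
\begin{equation}\label{P_def}
	\mathbf{P}_{\ell,g}(L):=\sum_{p=0}^{\min\{\ell,L\}}
	\pi_{\ell,g}(p)\,\psi_{\nu q^p/\mu,\,\nu q^g}(L-p),
	\qquad
	\pi_{\ell,g}(p):=\varphi_{q^{-1},q^g,\mu\nu q^{g-1}}(p\mid\ell),
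\end{equation}
with $\psi$ given by \eqref{psi_def}. For the first particle we take
$(\ell,g)=(0,\infty)$, $q^\infty=0$, and $\pi_{0,\infty}(0)=1$. Thus
\begin{equation*}
	\mathbf{P}_{0,\infty}(L)=\mu^L\,\frac{(\nu/\mu;q)_L}{(q;q)_L}\,
	\frac{(\mu;q)_\infty}{(\nu;q)_\infty}.
\end{equation*}
Below, ``all $\ell,g$'' means all nonnegative integers together with this pair.
The transition weight $\Push(\vec x,\vec x')$ is the product of the weights of
the $N$ moves.

For $\nu\le\min\{\mu,\sqrt q\}$ the weights \eqref{P_def} are nonnegative
\cite[Proposition~3.1]{CMP}, and the resulting Markov chain is the $q$-Hahn
PushTASEP. Our arguments do not depend on nonnegativity.

Let $g$ be finite and $d:=\max\{\ell-g,0\}$. Then $\pi_{\ell,g}(p)=0$ for $p<d$
because of the factor $(q^g;q^{-1})_{\ell-p}$, so the particles stay ordered.
For $d\le p\le\ell$, cancelling $d$ common factors gives
\begin{equation}\label{pi_explicit}
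	\pi_{\ell,g}(p)=
	\frac{(q;q)_\ell}{(q;q)_p(q;q)_{\ell-p}}\,
	\frac{(q^g;q^{-1})_{\ell-p}}{(\mu\nu q^{g-1};q^{-1})_{\ell-d}}\;
	q^{p(g-\ell+p)}\prod_{j=d+1}^{p}(1-\mu\nu q^{-j}).
\end{equation}
If a cancelled factor vanishes, then $\pi_{\ell,g}$ is defined by continuity in
$\mu\nu$, as in \cite{CMP}. The identities for $\pi_{\ell,g}$ used below extend
to this case by continuity.

\begin{lemma}\label{lemma:bound}
	Let $\mu<q^k$. There is a constant $C=C(q,\mu,\nu,k)$ such that
	\begin{equation}\label{bound}
		\sum_{\vec x'\in\mathbb{X}^N}\bigl|\Push(\vec x,\vec x')\bigr|\,(X_N')^k
		\le C^N X_N^k
		\qquad\text{for all $\vec x\in\mathbb{X}^N$}.
	\end{equation}
\end{lemma}
\begin{proof}
	The two fractions in \eqref{pi_explicit} are at most $1/(q;q)_\infty$ and
	$1/(|\mu\nu|;q)_\infty$, respectively. Put $r=p-d$. Since $g-\ell+p\ge r$,
	the rest of \eqref{pi_explicit} has absolute value at most
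	$\prod_{j=d+1}^p(q^p+q^{p-j})\le 2^rq^{r(r-1)/2}$. So
	$\sum_p|\pi_{\ell,g}(p)|$ is bounded uniformly in $\ell,g$. Next,
	\eqref{psi_def} shows that
	$|\psi_{\nu q^p/\mu,\nu q^g}(m)|\le \mathrm{const}\cdot\mu^m$ uniformly in
	$p,g,m$. As $p\le\ell$ and $\mu q^{-k}<1$, we obtain
	$\sum_L|\mathbf{P}_{\ell,g}(L)|\,q^{-kL}\le Cq^{-k\ell}$ for all $\ell,g$.
	Apply this to the particles $N,N-1,\ldots,1$ in turn.
\end{proof}

\subsection{Duality}
\label{sub:duality}

The next statement is \cite[Theorem~3.4]{CMP}, with the threshold $\mu_0=q^k$
from \cite[Remark~3.9]{CMP}.

\begin{theorem}\label{thm:duality}
	For $0<\mu<q^k$ we have, on $\mathbb{X}^N\times\mathbb{Y}^N_k$,
	\begin{equation*}
		\mu^k\,\Push\,\mathfrak{H}_k\bigl(\Bos{q/\mu}\bigr)^T
		=\nu^k\,\mathfrak{H}_k\bigl(\Bos{q/\nu}\bigr)^T,
	\end{equation*}
	and the series on the left converges absolutely.
\end{theorem}

The theorem follows from an identity for one particle. After multiplication by
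$(\nu;q)_y$, this is the identity of \cite[Lemma~3.7]{CMP}.

\begin{lemma}\label{lemma:local}
	Let $\mu<q^k$. For all $\ell,g$ and $0\le y\le k$ we have
	\begin{equation}\label{local}
		\sum_{L\ge0}\mathbf{P}_{\ell,g}(L)\,h^\mu_y(q^{g-\ell},q^{-L})
		=h^\nu_y(q^g,1).
	\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:duality} modulo Lemma~\ref{lemma:local}]
	By \eqref{factorization}, it suffices to show for $y_0=0$ that
	\begin{equation}\label{duality_H}
		\sum_{\vec x'}\Push(\vec x,\vec x')\,H^\mu_{\vec y}(\vec x')
		=H^\nu_{\vec y}(\vec x).
	\end{equation}
	Since $|H^\mu_{\vec y}(\vec x')|\le\mathrm{const}\cdot(X_N')^k$, the series
	converges absolutely by Lemma~\ref{lemma:bound}. For the $i$-th particle we
	have $X_{i-1}=q^gX_i$, $X'_{i-1}=q^{g-\ell}X_i$, and $X_i'=q^{-L}X_i$. By
	\eqref{local} and homogeneity, summation over $x_i'$ turns
	$h^\mu_{y_i}(X'_{i-1},X'_i)$ into $h^\nu_{y_i}(X_{i-1},X_i)$, which does not
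	depend on $\vec x'$. Summing over $x_N',x_{N-1}',\ldots,x_1'$ in this order
	gives \eqref{duality_H}.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:local}}
\label{sub:proof}

We write $\equiv$ for equality of power series modulo $z^{k+1}$. Infinite sums
are taken separately in each of the coefficients of $1,z,\ldots,z^k$.

\begin{lemma}[Averaging formula]\label{lemma:average}
	Let $\alpha\beta=\theta c$. Suppose that real numbers $w(m)$, $m\ge0$,
	satisfy $\sum_m q^{-km}|w(m)|<\infty$, $\sum_m w(m)=1$, and
	\begin{equation}\label{pearson}
		(1-q^{m+1})(1-cq^m)\,w(m+1)
		=\bigl(\theta-(\alpha+\beta)q^m+cq^{2m}\bigr)\,w(m),\qquad m\ge0.
	\end{equation}
	Then
	\begin{equation}\label{average}
		\sum_{m\ge0}w(m)\,f_\theta(q^{-m}z)\equiv
		\frac{(qz,cz;q)_\infty}{(\alpha z,\beta z;q)_\infty}.
	\end{equation}
\end{lemma}
\begin{proof}
	Put $B_m:=\theta q^{-m}-\alpha-\beta+cq^m$ and $D_m:=q^{1-m}-q-c+cq^m$. Then
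	$D_0=0$, and \eqref{pearson} says that $D_{m+1}w(m+1)=B_mw(m)$. We have
	\begin{equation*}
		\bigl[(1-\alpha z)(1-\beta z)-zB_m\bigr]f_\theta(q^{-m}z)
		=\bigl[(1-qz)(1-cz)-zD_m\bigr]f_\theta(q^{1-m}z).
	\end{equation*}
	Indeed, the brackets factor as $(1-cq^mz)(1-\theta q^{-m}z)$ and
	$(1-cq^mz)(1-q^{1-m}z)$, so this follows from \eqref{f_def} at the point
	$q^{-m}z$.

	Multiply by $w(m)$ and sum over $m$. The coefficient of $z^r$ in each term
	above is $O(q^{-rm})$, so the sums converge absolutely for $r\le k$. The
	term with $B_m$ cancels the term with $D_{m+1}$. Hence the left-hand side
	$S(z)$ of \eqref{average} satisfies
	\begin{equation*}
		(1-\alpha z)(1-\beta z)\,S(z)\equiv(1-qz)(1-cz)\,S(qz),\qquad S(0)=1.
	\end{equation*}
	So does the right-hand side. Their ratio is therefore invariant under
	$z\mapsto qz$ modulo $z^{k+1}$ and has constant term $1$, so it is
	$\equiv1$.
\end{proof}

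We now apply this lemma to each of the two factors in \eqref{P_def}. Both
families of weights sum to one, see Appendix~\ref{sec:q_hyp}.

\medskip\noindent\textbf{Step 1} (Averaging over the additional jump).
By \eqref{psi_def}, the weights $w=\psi_{a,b}$ are $O(\mu^m)$ and satisfy
\begin{equation*}
	(1-q^{m+1})(1-\mu abq^m)\,w(m+1)=\mu(1-aq^m)(1-bq^m)\,w(m).
\end{equation*}
For $a=\nu q^p/\mu$ and $b=\nu q^g$ this is \eqref{pearson} with
$(\theta,\alpha,\beta,c)=(\mu,\,\nu q^p,\,\mu\nu q^g,\,\nu^2q^{g+p})$. Since
$\mu<q^k$, Lemma~\ref{lemma:average} applies. Replacing $z$ by $q^{-p}z$ in
\eqref{average}, we get
\begin{equation}\label{step1}
	\sum_{m\ge0}\psi_{\nu q^p/\mu,\,\nu q^g}(m)\,f_\mu(q^{-p-m}z)
	\equiv\frac{(\nu^2q^gz;q)_\infty}{(\nu z;q)_\infty}\,
	f_{\mu\nu q^g}(q^{-p}z).
\end{equation}

\medskip\noindent\textbf{Step 2} (Averaging over the push).
Extend $w=\pi_{\ell,g}$ by zero to $p>\ell$. Comparing consecutive terms in
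\eqref{phi_def} gives
\begin{equation*}
	(1-q^{p+1})(1-q^{g+1-\ell+p})\,w(p+1)
	=q^g(\mu\nu-q^{p+1})(1-q^{p-\ell})\,w(p)
\end{equation*}
for $p<\ell$, and both sides vanish for $p\ge\ell$. This is \eqref{pearson} with
$(\theta,\alpha,\beta,c)=
(\mu\nu q^g,\,q^{g+1},\,\mu\nu q^{g-\ell},\,q^{g+1-\ell})$. Hence
\begin{equation}\label{step2}
	\sum_{p=0}^{\ell}\pi_{\ell,g}(p)\,f_{\mu\nu q^g}(q^{-p}z)\equiv
	\frac{(qz,\,q^{g+1-\ell}z;q)_\infty}
	{(q^{g+1}z,\,\mu\nu q^{g-\ell}z;q)_\infty}
	=\frac{(qz;q)_\infty}{(q^{g+1}z;q)_\infty}\,f_{\mu\nu}(q^{g-\ell}z).
\end{equation}

\medskip\noindent\textbf{Step 3} (Comparing coefficients).
Multiply \eqref{step1} by $\pi_{\ell,g}(p)$, sum over $p$ using \eqref{step2},
and divide by $f_{\mu\nu}(q^{g-\ell}z)$. The result is
\begin{equation*}
	\sum_{L\ge0}\mathbf{P}_{\ell,g}(L)\,
	\frac{f_\mu(q^{-L}z)}{f_{\mu\nu}(q^{g-\ell}z)}
	\equiv\frac{f_\nu(z)}{f_{\nu^2}(q^gz)}.
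\end{equation*}
By \eqref{h_series}, the coefficients of $z^y$ are the two sides of
\eqref{local} times $(\nu;q)_y/(q;q)_y\ne0$. This proves
Lemma~\ref{lemma:local}, and with it Theorem~\ref{thm:duality}.\qed

\begin{remark}\label{rmk:classical}
	Recurrence \eqref{pearson} is a discrete Pearson equation, and summation by
	parts against such an equation is a standard device in the theory of
	orthogonal polynomials. The product in \eqref{average} is the generating
	function of the Al-Salam--Chihara polynomials. For $w=\psi_{a,b}$, the
	coefficients of \eqref{average} are the terminating sums which are obtained
	from Heine's transformation in Step~1 of \cite[Section~3.4]{CMP}, and
	formally setting $z=q^n$ in \eqref{average} gives the
	$q$-Pfaff--Saalsch\"utz sum.
\end{remark}

\section{Contour integral observables}
\label{sec:moments}

We now deduce \cite[Theorem~3.10]{CMP}. As in \cite{BCS}, \cite{Cor},
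\cite{CMP}, we check that the integrals and the $q$-moments obey the same
recursion in time. Step~2 below is a form of the noncommutative binomial formula
of \cite{Pov} (see also \cite{Ros}), which we verify directly. For uniqueness,
triangularity takes the place of the spectral theory invoked in \cite{CMP}.

Let $\mathcal{C}_1,\ldots,\mathcal{C}_k$ be positively oriented simple closed
curves around $1$ which leave $0$, $\mu/q$, and $1/\nu$ outside, and such that
$q\,\mathcal{C}_B$ lies inside $\mathcal{C}_A$ for $A<B$. When $\mu<q^k$, one
can take nested circles. Set
\begin{gather*}
	\langle F\rangle:=\frac{(-1)^kq^{k(k-1)/2}}{(2\pi\sqrt{-1})^k}
	\oint_{\mathcal{C}_1}\!\!\ldots\oint_{\mathcal{C}_k}F(z_1,\ldots,z_k)
	\prod_{A<B}\frac{z_A-z_B}{z_A-qz_B}
	\prod_{j=1}^k\frac{dz_j}{z_j(1-\nu z_j)},\\
	F_{t,\vec n}:=\prod_{j=1}^k\left(\frac{1-\nu z_j}{1-z_j}\right)^{n_j}
	\left(\frac{\nu-qz_j}{\mu-qz_j}\right)^t.
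\end{gather*}

\begin{theorem}\label{thm:moments}
	Let $0<\mu<q^k$, and start the $q$-Hahn PushTASEP from $x_i(0)=-i$,
	$i\ge1$. For all $t\in\mathbb{Z}_{\ge0}$ and $N\ge n_1\ge\ldots\ge n_k\ge0$
	we have
	\begin{equation}\label{moments}
		\mathbb{E}\Bigl[\,\prod_{j=1}^kq^{x_{n_j}(t)+n_j}\Bigr]
		=\langle F_{t,\vec n}\rangle.
	\end{equation}
\end{theorem}

\begin{proof}
If $n_k=0$, both sides vanish, since $X_0=0$ and the integrand has no pole in
$z_k$ inside $\mathcal{C}_k$. So the two sides of \eqref{moments} are the values
at $X_{n_1}\cdots X_{n_k}$ of linear functionals $E_t$ and $I_t$ on the space
$\mathcal{V}$ of homogeneous polynomials of degree $k$ in $X_1,\ldots,X_N$.
Iterating \eqref{bound} shows that the expectations converge absolutely.

\medskip\noindent\textbf{Step 1} (Initial data).
Let $t=0$ and $n_k\ge1$. As a function of $z_1$, the integrand is $O(z_1^{-2})$
at infinity, and its only pole outside $\mathcal{C}_1$ is at $0$. Integration in
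$z_1$ thus produces the factor $-2\pi\sqrt{-1}\,q^{1-k}$. Continuing with
$z_2,\ldots,z_k$ gives $\langle F_{0,\vec n}\rangle=1$. Hence $I_0=E_0$.

\medskip\noindent\textbf{Step 2} (Action of the Boson operator).
Let $n_k\ge1$ and $y_i:=\#\{j\colon n_j=i\}$. We claim that
\begin{equation}\label{I_on_H}
	I_t\bigl[H^\lambda_{\vec y}\bigr]=
	\Bigl\langle F_{t,\vec n}\prod_{j=1}^k\frac{\lambda-qz_j}{1-\nu z_j}
	\Bigr\rangle,\qquad\lambda\in\{\mu,\nu\}.
\end{equation}
Split $z_1,\ldots,z_k$ into blocks according to the value of $n_j$, and denote
the variables in the block $n_j=i$ by $v_1,\ldots,v_y$, where $y=y_i$. Replacing
$X_i^y$ by $X_{i-1}^sX_i^{y-s}$ amounts to lowering the last $s$ entries of
$\vec n$ in this block by one. Doing so in all blocks keeps $\vec n$ weakly
decreasing. By \eqref{h_def}, the left-hand side of \eqref{I_on_H} is therefore
obtained from the right-hand side on replacing, in each block,
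$\prod_j(\lambda-qv_j)$ by
\begin{equation*}
	R:=\lambda^y\sum_{s=0}^y\varphi_{q,q/\lambda,\nu}(s\mid y)
	\prod_{j\le y-s}(1-\nu v_j)\prod_{j>y-s}(1-v_j).
\end{equation*}
We make these replacements one block at a time. The remaining factor inside
$\langle\,\cdot\,\rangle$, which we call $G$, is then symmetric in
$v_1,\ldots,v_y$. We need to show that $\langle G\Delta\rangle=0$, where
$\Delta:=R-\prod_j(\lambda-qv_j)$.

If $M$ is a monomial which involves neither $v_j$ nor $v_{j+1}$, then
\begin{equation}\label{two_body}
	\langle G M(v_j-qv_{j+1})\rangle=0.
\end{equation}
Indeed, the pole at $v_j=qv_{j+1}$ is cancelled. The contours of $v_j$ and
$v_{j+1}$ enclose the same remaining poles, so they may be taken equal, and the
integrand is antisymmetric in these two variables.

The polynomial $\Delta$ has degree at most one in each $v_j$. By
\eqref{two_body}, in any of its monomials which contains $v_j$ but not
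$v_{j+1}$ we may replace $v_j$ by $qv_{j+1}$. Such moves bring $\Delta$ to the
form $\sum_{r=0}^yc_r\,v_{y-r+1}\cdots v_y$, and they preserve its values on the
progression $v_j=q^{y-j}u$. These values are
\begin{equation*}
	\lambda^y\sum_{s=0}^y\varphi_{q,q/\lambda,\nu}(s\mid y)\,
	(\nu q^su;q)_{y-s}(u;q)_s-\lambda^y(qu/\lambda;q)_y,
\end{equation*}
which is zero for all $u$ by \eqref{saalschutz}. So all the $c_r$ vanish, and
\eqref{I_on_H} follows.

\medskip\noindent\textbf{Step 3} (Induction on time).
By \eqref{I_on_H}, we have $I_{t+1}[H^\mu_{\vec y}]=I_t[H^\nu_{\vec y}]$. By
\eqref{duality_H}, we also have $E_{t+1}[H^\mu_{\vec y}]=E_t[H^\nu_{\vec y}]$.
The polynomial $H^\mu_{\vec y}$ equals $X_{n_1}\cdots X_{n_k}$ times
\begin{equation*}
	\prod_{i=1}^N\frac{(\mu-q)(\mu-q^2)\cdots(\mu-q^{y_i})}{(\nu;q)_{y_i}},
\end{equation*}
plus monomials with a smaller sum of indices. This coefficient is nonzero
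because $\mu<q^k$. Hence the $H^\mu_{\vec y}$ with $y_0=0$ form a basis of
$\mathcal{V}$, and $I_t=E_t$ implies $I_{t+1}=E_{t+1}$.
\end{proof}

\appendix

\section{Weights from $q$-hypergeometric series}
\label{sec:q_hyp}

\subsection{Basic definitions}

We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$ for $0\le n\le\infty$, and
$(a,b;q)_n=(a;q)_n(b;q)_n$. The $q$-binomial theorem \cite[(II.3)]{GR} states
that
\begin{equation}\label{q_binomial}
	\frac{(bz;q)_\infty}{(az;q)_\infty}
	=\sum_{n\ge0}\frac{a^n(b/a;q)_n}{(q;q)_n}\,z^n,
\end{equation}
where $a^n(b/a;q)_n$ stands for $\prod_{i=0}^{n-1}(a-bq^i)$, also when $a=0$.

\subsection{$q$-beta-binomial weights}

For $0\le s\le y$ set
\begin{equation}\label{phi_def}
	\varphi_{q,a,b}(s\mid y):=a^s\,\frac{(b/a;q)_s(a;q)_{y-s}}{(b;q)_y}\,
	\frac{(q;q)_y}{(q;q)_s(q;q)_{y-s}}.
\end{equation}
Multiplying \eqref{q_binomial} by $(az;q)_\infty/(z;q)_\infty$ and taking the
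coefficient of $z^y$ shows that $\sum_s\varphi_{q,a,b}(s\mid y)=1$. This
identity is rational in $q$, so it also holds in base $q^{-1}$.

In Section~\ref{sec:moments}, and only there, we use the
$q$-Pfaff--Saalsch\"utz sum in the form
\begin{equation}\label{saalschutz}
	\sum_{s=0}^y\varphi_{q,a,b}(s\mid y)\,(u;q)_s\,(bq^su;q)_{y-s}=(au;q)_y.
\end{equation}
This is \cite[(II.12)]{GR} for the ${}_3\phi_2$ series with upper parameters
$b/a,\,u,\,q^{-y}$ and lower parameters $bu,\,q^{1-y}/a$.

\subsection{$q$-hypergeometric weights}

For $m\ge0$ and $|\mu a|,|\mu b|,|\mu ab|<1$ set
\begin{equation}\label{psi_def}
	\psi_{a,b}(m):=\mu^m\,\frac{(a,b;q)_m}{(q,\mu ab;q)_m}\,
	\frac{(\mu,\mu ab;q)_\infty}{(\mu a,\mu b;q)_\infty}.
\end{equation}
In the notation of \cite{CMP} this is $\psi_{q,a,b,\mu ab}(m)$. The identity
$\sum_{m\ge0}\psi_{a,b}(m)=1$ is the $q$-Gauss sum \cite[(II.8)]{GR}, and for
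$ab=0$ it is \eqref{q_binomial}.

\end{document}
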